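\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}{Remark}[section]

\title{Real algebraic hypersurfaces with large Euler characteristic in $\mathbb{RP}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}

The Petrovskii-Oleinik inequality is one of the oldest results on Hilbert's sixteenth problem that hold in every dimension. It bounds the Euler characteristic of a real algebraic hypersurface in terms of the degree. This paper deals with the question of how far this inequality can be improved.

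\begin{defin}
Let $P$ be a real homogeneous polynomial of degree $m\geq 2$ in $n+1\geq 2$ variables. It is called \textit{non-singular} if its partial derivatives have no common zero in $\mathbb{CP}^n$. We denote by $S_-(P)$ the subset of the unit sphere $\mathbb{S}^n\subset\mathbb{R}^{n+1}$ on which $P\leq 0$, and we put
\[ e(P):=1-\chi(S_-(P)). \]
\end{defin}

Throughout the paper, the number $(n+1)m$ is assumed to be even. Let $P$ be non-singular, and let $\mathbb{R}A$ be its zero set in $\mathbb{RP}^n$. If $n$ is odd, then $S_-(P)$ is a compact manifold of odd dimension whose boundary is a double covering of $\mathbb{R}A$. Therefore
\[ e(P)=1-\chi(\mathbb{R}A). \]
If $n$ is even, then $m$ is even, and $\mathbb{R}A$ divides $\mathbb{RP}^n$ into the two regions $A_\pm=\{\pm P\geq 0\}$. In this case
\[ e(P)=1-2\chi(A_-)=\chi(A_+)-\chi(A_-). \]

\begin{nota}
We denote by $E(n,m)$ the maximum of $|e(P)|$ over all non-singular $P$ of degree $m$ in $n+1$ variables. We denote by $\Pi(n,m)$ the number of points $(k_0,\dots,k_n)$ of $\{1,\dots,m-1\}^{n+1}$ such that $k_0+\dots+k_n=\frac{(n+1)m}{2}$.
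\end{nota}

\begin{thm}
\label{PO}
\textbf{(Petrovskii-Oleinik inequality, \cite{PO}, see also \cite{Arnold})} One has $E(n,m)\leq\Pi(n,m)$.
\end{thm}

Equality is obvious for $n=1$ (take a product of distinct real linear forms) and for $m=2$ (take a positive definite form). It holds for plane curves by the work of I.~Petrovskii \cite{Petrovsky}. For extremal surfaces, see O.~Viro \cite{Viro}; real cubic fourfolds were classified by S.~Finashin and V.~Kharlamov \cite{FK}. V.~Arnold \cite{Arnold} interpreted $e(P)$ as the index of the gradient of $P$ at the origin. He proved that $\Pi(n,m)$ bounds the index of every homogeneous vector field of degree $m-1$ on $\mathbb{R}^{n+1}$ with an isolated zero. A.~Khovanskii \cite{Khovanskii} showed that this more general bound is always attained. His vector fields are not required to be gradients, and the sharpness of Theorem \ref{PO} in arbitrary dimension has remained open.

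The standard source of hypersurfaces with rich topology does not come close to the bound. For odd $n$, a hypersurface obtained by primitive combinatorial patchworking has Euler characteristic equal to the signature of its complex part (B.~Bertrand \cite{Bertrand}). In large degree, this signature is of order $(2/\pi)^n m^n$, whereas $\Pi(n,m)$ is of order $m^n/\sqrt n$.

We prove that the inequality is sharp for cubics in every dimension in which it applies, and that it is sharp up to a factor $2$ in every dimension and every degree.

\begin{thm}
\label{thmcubic}
For every odd integer $n=2k-1$, there is a non-singular real cubic hypersurface in $\mathbb{RP}^n$ whose real part has Euler characteristic $1-(-1)^k\binom{2k}{k}$. Consequently, $E(n,3)=\Pi(n,3)$.
\end{thm}

\begin{thm}
\label{thmhalf}
For all integers $n\geq 1$ and $m\geq 2$ such that $(n+1)m$ is even, one has
\[ \tfrac12\,\Pi(n,m)\leq E(n,m)\leq \Pi(n,m). \]
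Moreover, if $m\geq 3$, then
\[ \frac{1}{\sqrt2}\cdot\frac{(m-1)^n}{\sqrt{n+1}}\;\leq\; E(n,m)\;\leq\;\sqrt{\frac{8}{\pi}}\cdot\frac{(m-1)^n}{\sqrt{n+1}}. \]
\end{thm}

The constant $\frac12$ can be increased when the dimension is large.

\begin{thm}
\label{thmlimit}
Fix $m\geq 4$, and let $n$ tend to infinity through the values for which $(n+1)m$ is even. Then
\[ \liminf \frac{E(n,m)}{\Pi(n,m)}\;\geq\;
\begin{cases}
\dfrac{\sqrt3}{2} & \text{if } m=4,\\[8pt]
\dfrac{1}{\sqrt3} & \text{if } m \text{ is even},\\[8pt]
\dfrac{1}{\sqrt3}\cdot\dfrac{\sqrt{m(m-2)}}{m-1} & \text{if } m \text{ is odd}.
\end{cases} \]
\end{thm}

These results settle the sharpness problem in degree $3$, and they determine the order of magnitude of $E(n,m)$ uniformly in $n$ and $m$. They fall short of a complete solution: we do not decide whether $E(n,m)=\Pi(n,m)$ for general $n$ and $m\geq 4$.

The polynomials that we use are classical. The cubics generalize the Clebsch diagonal surface, and differ from the Segre cubics only in the parity of the number of variables. The quartics belong to the symmetric families studied by V.~Goryunov \cite{Goryunov}. Sums of Chebyshev polynomials were introduced by S.~Chmutov (see \cite{AGV}). These last two constructions were designed to produce many nodes, and their node counts have been compared asymptotically with A.~Varchenko's bound \cite{Varchenko}; the constants in Theorem \ref{thmlimit} come from the same kind of computation. What we add is the passage to Euler characteristics, the exact count for cubics, and a comparison with $\Pi(n,m)$ that is valid for all $n$ and $m$.

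Section \ref{pencils} describes the variation of $e(P)$ in a pencil. Section \ref{prelim} collects the numerical estimates that we need. Cubics are treated in Section \ref{cubics}, which contains the proof of Theorem \ref{thmcubic}. Section \ref{nodal} presents the constructions in higher degree, and Theorems \ref{thmhalf} and \ref{thmlimit} are proved in Section \ref{proofs}.

\section{The Euler characteristic in a pencil of hypersurfaces}
\label{pencils}

\begin{defin}
Let $P$ and $Q$ be real homogeneous polynomials of degree $m$ in $n+1$ variables. Let $Z(P)$ be the set of critical points of $P|_{\mathbb{S}^n}$ at which $P$ vanishes. The pair $(P,Q)$ is called \textit{admissible} if all these critical points are non-degenerate and $Q$ vanishes at none of them. The set $Z(P)$ is then finite. The \textit{sign} of a point $x\in Z(P)$ is
\[ \varepsilon(x):=(-1)^{i(x)}\operatorname{sgn}Q(x), \]
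where $i(x)$ is the Morse index of $P|_{\mathbb{S}^n}$ at $x$.
\end{defin}

\begin{lem}
\label{antipode}
If $(P,Q)$ is admissible, then $\varepsilon(-x)=\varepsilon(x)$ for every $x\in Z(P)$.
\end{lem}

\noindent\textbf{Proof:} If $m$ is even, then $P$ and $Q$ are invariant under the antipodal map. If $m$ is odd, then $Q(-x)=-Q(x)$ and $i(-x)=n-i(x)$. In this case $n$ is odd, so the two changes of sign cancel. \hfill\qedsymbol

\begin{lem}
\label{jump}
Let $(P,Q)$ be admissible, and let $P_t:=P-tQ$. For every sufficiently small $t>0$, zero is a regular value of the restrictions of $P_t$ and $P_{-t}$ to $\mathbb{S}^n$, and
\[ \chi(S_-(P_t))-\chi(S_-(P_{-t}))=\sum_{x\in Z(P)}\varepsilon(x). \]
\end{lem}

\noindent\textbf{Proof:} Let $x\in Z(P)$ and $i=i(x)$. The function $P/|Q|$ on $\mathbb{S}^n$ has a non-degenerate critical point of index $i$ at $x$, with value zero. By the Morse lemma, there is a closed coordinate ball $B_x$ centered at $x$ on which $Q\neq 0$ and
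\[ P/|Q|=q:=-y_1^2-\dots-y_i^2+y_{i+1}^2+\dots+y_n^2. \]
We take these balls pairwise disjoint, and we denote by $W$ the complement of their interiors in $\mathbb{S}^n$. Zero is a regular value of $P|_W$ and of $P|_{\partial W}$. Hence, for small $|t|$, the same is true for $P_t$, and the topological type of the pair $(S_-(P_t)\cap W,\,S_-(P_t)\cap\partial W)$ does not depend on $t$.

It remains to compare the sets $S_-(P_t)\cap B_x=\{q\leq t\operatorname{sgn}Q(x)\}$. For small $t>0$, the numbers $\pm t$ are regular values of $q$. The subset $\{q\leq t\}$ of $B_x$ is star-shaped. The subset $\{q\leq -t\}$ is homotopy equivalent to $\mathbb{S}^{i-1}$, and is empty if $i=0$. The difference of their Euler characteristics is $1-(1+(-1)^{i-1})=(-1)^i$. So the ball $B_x$ contributes $\varepsilon(x)$, and the lemma follows from the additivity of the Euler characteristic. \hfill\qedsymbol

\begin{prop}
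\label{nodes}
Let $(P,Q)$ be admissible. Suppose that $Z(P)$ consists of $2N$ points, all of the same sign. Then $E(n,m)\geq N$.
\end{prop}

\noindent\textbf{Proof:} By Lemma \ref{jump}, one has $|e(P_t)-e(P_{-t})|=2N$ for small $t>0$. Thus one of the two polynomials satisfies $|e|\geq N$. Zero is a regular value of its restriction to $\mathbb{S}^n$, so a small perturbation of its coefficients does not change $e$. A generic perturbation makes it non-singular. \hfill\qedsymbol

\section{Preliminaries: numerical estimates}
\label{prelim}

From now on, we write $r:=m-1$.

\subsection{Upper bounds for $\Pi(n,m)$}

\begin{lem}
\label{oddbound}
Suppose that $m=2a+1$ and that $n$ is odd. Then
\[ \Pi(n,m)\leq 2a^n\binom{n}{(n-1)/2}. \]
\end{lem}

\noindent\textbf{Proof:} The coordinate $k_0$ is determined by the others. So $\Pi(n,m)$ is the number of points $(k_1,\dots,k_n)\in\{1,\dots,2a\}^n$ such that $k_1+\dots+k_n$ belongs to a certain set of $2a$ consecutive integers. Write $k_i=l_i+a\eta_i$, with $l_i\in\{1,\dots,a\}$ and $\eta_i\in\{0,1\}$. For each of the $a^n$ choices of $(l_1,\dots,l_n)$, at most two values of $\eta_1+\dots+\eta_n$ are allowed. Each of them is taken by at most $\binom{n}{(n-1)/2}$ vectors $\eta$. \hfill\qedsymbol

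\medskip
In even degree we use a result of L.~Mattner and B.~Roos.

\begin{thm}
\label{MR}
\textbf{(\cite{MR})} Let $r\geq 2$ and $N\geq 3$. A sum of $N$ independent random variables, each uniformly distributed on $r$ consecutive integers, takes any given value with probability less than $\sqrt{\frac{6}{\pi(r^2-1)N}}$.
\end{thm}

The number $\Pi(n,m)/r^{n+1}$ is such a probability, with $N=n+1$. Hence, for $n\geq 2$ and $m\geq 3$,
\begin{equation}
\label{upper}
\Pi(n,m)<r^{n+1}\sqrt{\frac{6}{\pi(r^2-1)(n+1)}}.
\end{equation}

\subsection{The largest term of a binomial distribution}

We need the following standard consequence of Stirling's formula.

\begin{lem}
\label{stirling}
\textbf{(\cite[Chapter 10, Lemma 7]{MS})} Let $0<k<N$ be integers, and let $p=k/N$. Then
\[ \binom Nk p^k(1-p)^{N-k}\geq\frac{1}{\sqrt{8Np(1-p)}}. \]
\end{lem}

In particular, the left hand side is at least $1/\sqrt{2N}$. This weaker inequality also holds for $k=0$ and $k=N$, where the left hand side is equal to $1$.

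\begin{lem}
\label{mode}
For every integer $N\geq 1$ and every $p\in[0,1]$, one has
\[ \max_{0\leq j\leq N}\binom Nj p^j(1-p)^{N-j}\geq\frac{1}{\sqrt{2(N+1)}}. \]
\end{lem}

\noindent\textbf{Proof:} Choose $j\in\{0,\dots,N\}$ such that $p$ lies between $u:=\frac{j}{N+1}$ and $v:=\frac{j+1}{N+1}$. The function $\varphi(z):=\binom Nj z^j(1-z)^{N-j}$ is log-concave on $[0,1]$, so $\varphi(p)\geq\min(\varphi(u),\varphi(v))$. Since $\binom Nj=\binom{N+1}{j}(1-u)=\binom{N+1}{j+1}v$, we have
\[ \varphi(u)=\binom{N+1}{j}u^j(1-u)^{N+1-j},\qquad \varphi(v)=\binom{N+1}{j+1}v^{j+1}(1-v)^{N-j}. \]
By Lemma \ref{stirling}, both numbers are at least $1/\sqrt{2(N+1)}$. \hfill\qedsymbol

\section{Extremal cubics}
\label{cubics}

Let $n=2k-1$ and $M:=2k+1$. We identify $\mathbb{R}^{n+1}$ with the Euclidean space
\[ V:=\{x\in\mathbb{R}^M\mid x_1+\dots+x_M=0\}, \]
and we denote by $P$ the restriction of $x_1^3+\dots+x_M^3$ to $V$.

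\subsection{Critical points on the sphere}

\begin{lem}
\label{smooth}
The polynomial $P$ is non-singular.
\end{lem}

\noindent\textbf{Proof:} At a complex point of $V$ where the differential of $P$ vanishes, all the numbers $x_i^2$ are equal. So $x_i=\pm c$ for some $c\in\mathbb{C}$. As $M$ is odd and $\sum x_i=0$, we get $c=0$. \hfill\qedsymbol

\begin{lem}
\label{critcubic}
The critical points of $P|_{\mathbb{S}^n}$ are in bijection with the non-empty proper subsets $I$ of $\{1,\dots,M\}$. If $I$ has $l$ elements, then the corresponding critical point is non-degenerate of index $l-1$, and the critical value has the sign of $2l-M$.
\end{lem}

\noindent\textbf{Proof:} A unit vector $x\in V$ is a critical point if and only if there are real numbers $\lambda$ and $\mu$ such that $x_i^2=\lambda x_i+\mu$ for all $i$. This means that the coordinates of $x$ take at most two values. As $x\neq0$ and $\sum x_i=0$, they take one negative value $\alpha$ and one positive value $\beta$, and $\lambda=\alpha+\beta$. Let $I$ be the set of indices $i$ such that $x_i=\alpha$, and let $l$ be its cardinality. Then $\alpha=-c(M-l)$ and $\beta=cl$, where $c>0$ is determined by the condition $|x|=1$. Conversely, these formulas define a critical point for every non-empty proper subset $I$. The critical value is
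\[ l\alpha^3+(M-l)\beta^3=c^3\,l(M-l)M(2l-M). \]

The tangent space of the sphere at $x$ is given by the equations $\sum\xi_i=\sum x_i\xi_i=0$, that is, by
\[ \sum_{i\in I}\xi_i=\sum_{i\notin I}\xi_i=0. \]
The Hessian of $P|_{\mathbb{S}^n}$ at $x$ is the restriction to this space of the Hessian of the Lagrange function $\sum(x_i^3-\frac32\lambda x_i^2-3\mu x_i)$. The latter is
\[ \sum_{i=1}^M(6x_i-3\lambda)\xi_i^2=3(\beta-\alpha)\Big(\sum_{i\notin I}\xi_i^2-\sum_{i\in I}\xi_i^2\Big). \]
The tangent space is the direct sum of a subspace of dimension $l-1$ supported on $I$ and a subspace of dimension $M-l-1$ supported on the complement of $I$. The Hessian is negative definite on the first one and positive definite on the second one. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thmcubic}}

\noindent\textbf{Proof:} By Lemma \ref{critcubic}, zero is a regular value of the Morse function $P|_{\mathbb{S}^n}$, and the critical points with negative value are those with $1\leq l\leq k$. Thus
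\[ \chi(S_-(P))=\sum_{l=1}^k(-1)^{l-1}\binom{2k+1}{l}. \]
Pascal's rule makes the alternating sum telescope, and we obtain
\[ e(P)=\sum_{l=0}^k(-1)^l\binom{2k+1}{l}=(-1)^k\binom{2k}{k}. \]
By Lemma \ref{smooth}, the cubic defined by $P$ is non-singular, and its real part has Euler characteristic $1-e(P)$. On the other hand, $\Pi(n,3)$ counts the points of $\{1,2\}^{2k}$ whose coordinates add up to $3k$. There are $\binom{2k}{k}$ such points. Together with Theorem \ref{PO}, this gives $E(n,3)=\Pi(n,3)$. \hfill\qedsymbol

\begin{rmk}
For $n=1,3,5,7,9$, the Euler characteristics are $3$, $-5$, $21$, $-69$, $253$. Of the two bounds $1\pm\Pi(n,3)$, these cubics attain the upper one when $n\equiv1\pmod 4$ and the lower one when $n\equiv 3\pmod 4$.
\end{rmk}

\section{Constructions in higher degree}
\label{nodal}

\subsection{Sums of Chebyshev polynomials}

Let $m\geq 3$, and let $T_m$ be the polynomial defined by $T_m(\cos\theta)=\cos m\theta$. Its critical points are the numbers $\cos\frac{k\pi}{m}$ with $1\leq k\leq m-1$, and they are non-degenerate. Among them, $a:=\lceil r/2\rceil$ are local minima with value $-1$, and $b:=\lfloor r/2\rfloor$ are local maxima with value $1$.

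\begin{prop}
\label{chebyshev}
For every integer $j$ such that $0\leq j\leq n$, one has $E(n,m)\geq\binom nj b^ja^{n-j}$.
\end{prop}

\noindent\textbf{Proof:} Let $f(y):=T_m(y_1)+\dots+T_m(y_n)$. A point $y$ is critical for $f$ if and only if each of its coordinates is critical for $T_m$. If exactly $l$ coordinates are local maxima of $T_m$, then $y$ is non-degenerate of index $l$, and $f(y)=2l-n$. So the level $2j-n$ contains exactly $N:=\binom nj b^ja^{n-j}$ critical points, all of index $j$.

Let $Q:=x_0^m$, and let $P$ be the homogeneous polynomial
\[ P:=x_0^m\Big(f\Big(\frac{x_1}{x_0},\dots,\frac{x_n}{x_0}\Big)-(2j-n)\Big). \]
The restriction of $P$ to the hyperplane $\{x_0=0\}$ is $2^{m-1}(x_1^m+\dots+x_n^m)$, whose gradient vanishes only at the origin. By Euler's identity, the gradient of $P$ vanishes at every point of $Z(P)$. Therefore $Z(P)$ does not meet this hyperplane.

On the hemisphere $\{x_0>0\}$, the functions $y_i=x_i/x_0$ are coordinates, and $P$ is the product of $f-(2j-n)$ with a positive function. Hence this hemisphere contains exactly $N$ points of $Z(P)$. They are non-degenerate and have sign $(-1)^j$. The other points of $Z(P)$ are their antipodes, so $(P,Q)$ is admissible. By Lemma \ref{antipode}, all $2N$ points have the same sign, and Proposition \ref{nodes} applies. \hfill\qedsymbol

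\subsection{Symmetric quartics}

\begin{prop}
\label{quartic}
For every integer $j$ such that $0\leq j\leq n+1$, one has $E(n,4)\geq 2^{j-1}\binom{n+1}{j}$.
\end{prop}

\noindent\textbf{Proof:} The case $j=0$ follows from the case $j=1$, so we assume that $j\geq 1$. Let $g:=x_0^4+\dots+x_n^4$. A point $x\in\mathbb{S}^n$ is critical for $g|_{\mathbb{S}^n}$ if and only if $x_i^3=\lambda x_i$ for some $\lambda$ and all $i$. Let $I$ be the set of indices of the non-zero coordinates of $x$, and let $l$ be its cardinality. The condition means that $x_i^2=\lambda=1/l$ for all $i\in I$, and then $g(x)=1/l$. The Hessian of $g|_{\mathbb{S}^n}$ at such a point is the restriction to $x^\perp$ of
\[ \sum_{i=0}^n(12x_i^2-4\lambda)\xi_i^2=\frac8l\sum_{i\in I}\xi_i^2-\frac4l\sum_{i\notin I}\xi_i^2. \]
It is non-degenerate of index $n+1-l$.

Now let $Q:=(x_0^2+\dots+x_n^2)^2$ and $P:=g-Q/j$. The pair $(P,Q)$ is admissible, and $Z(P)$ consists of the $2^j\binom{n+1}{j}$ critical points with $l=j$. All of them have sign $(-1)^{n+1-j}$. We conclude with Proposition \ref{nodes}. \hfill\qedsymbol

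\section{Comparison with the Petrovskii-Oleinik bound}
\label{proofs}

\subsection{Proof of Theorem \ref{thmhalf}}

\noindent\textbf{Proof:} We start with the second assertion. Let $m\geq 3$. Proposition \ref{chebyshev} and Lemma \ref{mode}, applied with $N=n$ and $p=b/r$, give
\begin{equation}
\label{lower}
E(n,m)\geq\frac{r^n}{\sqrt{2(n+1)}}.
\end{equation}
For $n\geq2$, the upper bound follows from Theorem \ref{PO} and from (\ref{upper}), because $r^2/(r^2-1)\leq 4/3$. For $n=1$, it follows from $\Pi(1,m)=r$ and $\pi<4$.

It remains to prove that $E(n,m)\geq\frac12\Pi(n,m)$. We noted in Section \ref{intro} that $E(n,m)=\Pi(n,m)$ if $n=1$ or $m=2$. Suppose that $n\geq 2$ and $m\geq 3$. There are three cases.
\begin{itemize}
\item The degree $m$ is odd. Then $n$ is odd and $a=b$. Proposition \ref{chebyshev} with $j=\frac{n-1}{2}$ and Lemma \ref{oddbound} give
\[ E(n,m)\geq a^n\binom{n}{(n-1)/2}\geq\tfrac12\Pi(n,m). \]
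\item The degree $m$ is even and $m\geq 6$. Then $r\geq 5$, and (\ref{upper}) and (\ref{lower}) give
\[ \Big(\frac{E(n,m)}{\Pi(n,m)}\Big)^2>\frac{\pi(r^2-1)}{12r^2}\geq\frac{2\pi}{25}>\frac14. \]
\item The degree $m$ is equal to $4$. Proposition \ref{quartic} and Lemma \ref{mode}, applied with $N=n+1$ and $p=2/3$, give $E(n,4)\geq\frac{3^{n+1}}{2\sqrt{2(n+2)}}$. Using (\ref{upper}), we obtain
\[ \Big(\frac{E(n,4)}{\Pi(n,4)}\Big)^2>\frac{\pi(n+1)}{6(n+2)}\geq\frac{\pi}{8}>\frac14. \]
\end{itemize}
This completes the proof. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thmlimit}}

\noindent\textbf{Proof:} The uniform distribution on $\{1,\dots,r\}$ has mean $m/2$ and variance $(r^2-1)/12$. By the local limit theorem for lattice distributions (see \cite[Chapter XV]{Feller}), as $n$ tends to infinity,
\[ \Pi(n,m)\sim\frac{r^{n+1}}{\sqrt{2\pi n\,(r^2-1)/12}}. \]
The same theorem, applied to binomial distributions, gives
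\[ \max_j\binom nj b^ja^{n-j}\sim\frac{r^{n+1}}{\sqrt{2\pi n\,ab}},\qquad
\max_j\,2^{j-1}\binom{n+1}{j}\sim\frac{3^{n+1}}{2\sqrt{4\pi n/9}}. \]
By Proposition \ref{chebyshev}, the lower limit of $E(n,m)/\Pi(n,m)$ is at least $\sqrt{\frac{r^2-1}{12ab}}$. If $m$ is even, then $4ab=r^2-1$, and this number is $1/\sqrt3$. If $m$ is odd, then $4ab=r^2$, and this number is $\frac{\sqrt{m(m-2)}}{\sqrt3\,(m-1)}$. Finally, for $m=4$, Proposition \ref{quartic} gives the lower bound $\frac12\sqrt{\frac{4/3}{4/9}}=\frac{\sqrt3}{2}$. \hfill\qedsymbol

\end{document}
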